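\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Infimum of the Weyl functional]{The infimum of the Weyl functional over metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu_+(M)$ be the infimum of $\int_M|W_g|^2d\mu_g$ over the metrics of positive scalar curvature on a closed oriented 4-manifold $M$. We consider connected sums of $\CP$, $\CPb$, $S^2\times S^2$, manifolds of positive scalar curvature with a fixed-point-free isometric circle action, and surgeries of the latter along a principal orbit. For every such $M$ we prove that
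$$\nu_+(M)=\max\{8\pi^2\chi(M),\ 12\pi^2|\tau(M)|\},$$
provided that $\pi_1(M)$ is infinite or $2\chi(M)\leq 3|\tau(M)|$.

In particular, when $\pi_1(M)$ is infinite and the Hitchin--Thorpe inequality holds, the lower bounds of Gursky, Chang--Gursky--Yang and Sung are optimal on each of these manifolds. We also compute $\nu_+$ of an orbifold for which Sung asked its value.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

Unless stated otherwise, $M$ is a smooth closed connected oriented 4-manifold. For a metric $g$ on $M$ we write $s_g$, $\mathring r_g$ and $W_g=W_g^++W_g^-$ for the scalar, trace-free Ricci and Weyl curvatures, and $Y(M,[g])$ for the Yamabe constant of its conformal class. The Weyl functional is the conformal invariant
$$\W(M,[g]):=\int_M|W_g|^2d\mu_g,\qquad |W|^2=\tfrac14W_{ijkl}W^{ijkl},$$
and $\W_\pm$ are defined likewise from $W^\pm$. The signature and the Euler characteristic are given by $12\pi^2\tau(M)=\W_+-\W_-$ and
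\begin{equation}\label{GB}
8\pi^2\chi(M)=\W(M,[g])+\int_M\Big(\frac{s_g^2}{24}-\frac{|\mathring r_g|^2}{2}\Big)d\mu_g .
\end{equation}

Kobayashi \cite{Ko1} studied the infimum of $\W$ over all conformal classes. In search of canonical metrics of positive scalar curvature, Sung \cite{Sung} introduced
$$\nu_+(M):=\inf\{\W(M,[g])\mid Y(M,[g])>0\}.$$
The signature formula gives $\nu_+(M)\geq 12\pi^2|\tau(M)|$. The sign of the Yamabe constant gives further lower bounds.

\begin{Theorem}[Gursky \cite{Gur}, Chang--Gursky--Yang \cite{CGY}, Sung \cite{Sung}]\label{known}
Suppose that $Y(M,[g])>0$.
\begin{description}
\item[(i)] If $b_2^+(M)>0$, then $\W_+(M,[g])\geq\frac{4\pi^2}{3}(2\chi(M)+3\tau(M))$.
\item[(ii)] If $\pi_1(M)$ is infinite, then $\W(M,[g])\geq 8\pi^2\chi(M)$. When $b_1(M)>0$, equality forces $(M,g)$ to be conformal to a quotient of $S^3\times\R$.
\item[(iii)] If $\pi_1(M)$ is finite, then $\W(M,[g])\geq 8\pi^2\chi(M)-16\pi^2/|\pi_1(M)|$.
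\end{description}
\end{Theorem}

Part (ii) is proved in \cite{Gur} for $b_1>0$, and in \cite{Sung} for groups with subgroups of arbitrarily large finite index. The general case follows from \cite{CGY}, where a class violating the inequality is shown to contain a metric of positive Ricci curvature.

The known values of $\nu_+$ come essentially from K\"ahler--Einstein metrics, self-dual metrics, collapse, and connected sums \cite{Sung,Lai}. In particular LeBrun \cite{LeB} made $\int(s^2+|W^+|^2)d\mu$ arbitrarily small on $4\CPb$ and on $a\CP\#b\CPb$ with $a\geq1$, $b\geq 9a$. Malchiodi and Malizia \cite{MM} recently showed that the Weyl energy of a metric which is not half conformally flat can be strictly lowered by taking the connected sum with $S^1\times S^3$, among other conformally flat manifolds. So $\nu_+$ should not be expected to be additive. On the other hand, the rigidity in (ii) might suggest that this bound is far from optimal on most manifolds.

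Our main result is that the two bounds $8\pi^2\chi$ and $12\pi^2|\tau|$ together determine $\nu_+$ on a large class of manifolds.

\begin{Definition}
A closed oriented 4-manifold is \emph{elementary} if it is
\begin{description}
\item[(a)] $\CP$, $\CPb$ or $S^2\times S^2$; or
\item[(b)] a manifold with a circle action which has no fixed point and preserves a metric of positive scalar curvature; or
\item[(c)] the result of surgery, with either framing, along a principal orbit in a manifold of type (b).
\end{description}
\end{Definition}

For instance $S^2\times T^2$ and $S^1\times S^3/\Gamma$ are of type (b), while $S^4$ and the free quotient $(S^2\times S^2)/\Z_2$ are of type (c). Every closed oriented conformally flat 4-manifold of positive scalar curvature is a connected sum of elementary manifolds. See Subsection \ref{examples}.

\begin{Theorem}\label{main}
Let $M$ be a connected sum of elementary manifolds.
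\begin{description}
\item[(i)] If $\pi_1(M)$ is infinite or $2\chi(M)\leq 3|\tau(M)|$, then
$$\nu_+(M)=\max\{8\pi^2\chi(M),\ 12\pi^2|\tau(M)|\}.$$
\item[(ii)] In the remaining case,
$$8\pi^2\chi(M)-\frac{16\pi^2}{|\pi_1(M)|}\ \leq\ \nu_+(M)\ \leq\ 8\pi^2\chi(M).$$
\end{description}
\end{Theorem}

Thus $\nu_+((S^2\times S^2)\#m(S^1\times S^3))$, which is $\frac{64}{3}\pi^2$ for $m=0$ by \cite{Gur}, equals $16\pi^2$ for $m=1$ and vanishes for $m\geq 2$. The main step is the following converse of the Hitchin--Thorpe inequality.

\begin{Theorem}\label{ricci}
A connected sum $M$ of elementary manifolds admits metrics of positive scalar curvature with $\int_M|\Ric|^2d\mu$ arbitrarily small if and only if $2\chi(M)\geq 3|\tau(M)|$.
\end{Theorem}

The method also applies to orbifolds. Let $\Z_2$ act on $S^4\subset\R^5$ by $\mathrm{diag}(-1,-1,-1,-1,1)$, and on $S^2\times S^2$ by a rotation through $\pi$ on each factor. For
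$$X_0:=S^4/\Z_2\ \#\ (S^2\times S^2)/\Z_2,$$
Sung \cite[Subsection 4.2]{Sung} proved $8\pi^2\leq\nu_+(X_0)\leq\frac{32}{3}\pi^2$ and asked for the exact value.

\begin{Theorem}\label{orb}
$\nu_+(X_0)=8\pi^2$.
\end{Theorem}

Our metrics are collapsed along circles away from finitely many Ricci-flat bubbles, and are assembled along copies of $S^2\times S^1$ with a short circle factor. The closest earlier construction is LeBrun's \cite{LeB}, from which we take the description of $4\CPb$. Ricci-flat ends with a short circle were used for gluing by Anderson \cite{And} and Foscolo \cite{Fos}, and collapse of connected sums, with no sign condition on the scalar curvature, was studied by Paternain and Petean \cite{PP}. The main difficulty here is to change the homotopy class and the framing of the short circle while keeping the Yamabe constant positive. We do this with a $\log\log$ warping, an idea borrowed from the drawstrings of Lee--Naber--Neumayer \cite{LNN} and Kazaras--Xu \cite{KX}.

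\section{Proof of Theorem \ref{ricci}}

Throughout, $C$ denotes a constant independent of the small parameters, and $x\asymp y$ means $C^{-1}y\leq x\leq Cy$. Our Laplacian is $\Delta=\mathrm{tr}\,\nabla^2$.

\subsection{Collapsible links}

For a compact Riemannian 4-manifold $(X,g)$, possibly with boundary, put
$$\E(g):=\int_X|\Ric_g|^2d\mu_g,\qquad Q_g(f):=\int_X(6|df|^2+s_gf^2)\,d\mu_g.$$
We call $g$ \emph{positive} if $Q_g(f)>0$ for every nonzero $f\in C^\infty(X)$, with no boundary condition imposed. This holds if $s_g>0$, and for closed $X$ it is equivalent to $Y(X,[g])>0$. Both $\E$ and positivity are invariant under constant rescaling.

\begin{Definition}
Let $\gamma_1,\dots,\gamma_k$, $k\geq0$, be disjoint framed circles in $M$. Let $X$ be their exterior, that is, the complement of open tubular neighborhoods. The framings identify each component of $\partial X$ with $S^2\times\R/\Z$. We call $(M;\gamma_1,\dots,\gamma_k)$ \emph{collapsible} if for all small $\ell>0$ there is a positive metric $g_\ell$ on $X$ such that
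\begin{itemize}
\item each boundary component is an \emph{$\ell$-neck}: it has a collar on which $g_\ell$ is a constant multiple of $dt^2+g_{S^2}+\ell^2dy^2$, $y\in\R/\Z$;
\item $\E(g_\ell)\to0$ as $\ell\to0$.
\end{itemize}
The constant multiples may depend on $\ell$ and on the component. We call $M$ \emph{collapsible} if $(M;\gamma)$ is collapsible for some framed circle $\gamma$.
\end{Definition}

The \emph{sum} of $M$ and $M'$ along framed circles $\gamma$ and $\gamma'$ is obtained by gluing their exteriors by the product of a reflection of $S^2$ and the identity of $\R/\Z$.

\begin{Lemma}\label{sum}
If $(M;\gamma,\gamma_1,\dots,\gamma_k)$ and $(M';\gamma',\gamma_1',\dots,\gamma_l')$ are collapsible, then so is their sum along $\gamma$ and $\gamma'$, marked with the remaining circles.
\end{Lemma}
\begin{proof}
Rescale one metric so that the two $\ell$-necks are isometric, and glue. The metric is smooth, and both $\E$ and $Q$ are the sums of the contributions of the two sides.
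\end{proof}

\begin{Lemma}\label{action}
Let $A$ be of type (b). Any finite set of principal orbits, framed by the action, is collapsible. Moreover $\nu_+(A)=\chi(A)=\tau(A)=0$.
\end{Lemma}
\begin{proof}
We may assume that the action is effective. As observed by B\'erard-Bergery \cite{BB}, the 3-orbifold $A/S^1$ has a metric of positive scalar curvature. Indeed, if $h$ is the quotient metric and $v$ is the length of the Killing field, then $0<s_A\leq s_h-2v^{-1}\Delta v$, and
$$v\,s_{vh}=s_h-2v^{-1}\Delta v+\tfrac32v^{-2}|dv|^2>0.$$
The given orbits lie over regular points. By the Gromov--Lawson construction \cite{GL}, carried out in arbitrarily small balls about these points, the complement of smaller balls has a metric $h'$ of positive scalar curvature with product collars over round spheres of one radius $\delta$.

Choose a connection form $\theta$ which is flat near these points and has integral 1 over principal orbits. As $\epsilon\to0$, the metric $h'+\epsilon^2\theta^2$ has bounded curvature, volume $O(\epsilon)$, and scalar curvature $s_{h'}-O(\epsilon^2)>0$. Its boundary consists of $\ell$-necks with $\ell=\epsilon/\delta$. This proves the first claim. With no orbit removed, the $L^2$ norm of the full curvature tensor tends to 0, which proves the second.
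\end{proof}

The exterior of $\{p\}\times S^1$ in $S^3\times S^1$ is $D^3\times S^1$, so a sum along this circle does not change the manifold. Applying the two lemmas to $k+1$ such circles, we conclude that \emph{any circle of a collapsible link may be replaced by $k$ parallel copies}. Taking $k=0$, we see that a collapsible manifold has metrics with $Y>0$ and $\E$ arbitrarily small.

\subsection{Drilling a neck}\label{drill}

We need a way of producing a neck with a quantitative loss of scalar curvature. Suppose that a metric contains a flat product $B(R)\times\R/L\Z$, where $B(R)\subset\R^3$ is a ball with radial coordinate $r$. Given $\ell$, put
$$\kappa:=\frac{L}{9\ell},$$
and assume that $\kappa/R$ is small.

Fix a smooth concave function $\psi$ on $(0,\infty)$ with $\psi(x)=3\sqrt x$ for $x\leq\frac1{10}$ and $\psi(x)=1+x$ for $x\geq1$. It is obtained by rounding the corner at the first intersection of these two graphs. Fix also a cutoff $\eta$ equal to 1 on $[0,\frac14]$ and to 0 on $[\frac12,\infty)$. Define
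$$v=\frac{\kappa}{r}\,\psi\Big(\frac r\kappa\Big)\quad\text{for } r\leq\frac R4,\qquad v=1+\frac\kappa r\,\eta\Big(\frac rR\Big)\quad\text{for } r\geq\kappa.$$
\emph{Drilling} means deleting $\{r<\kappa/20\}$ and multiplying the metric of $B(R)$ by $v^4$. Nothing changes for $r\geq R/2$.

For $r\leq\kappa/10$ the new 3-dimensional metric is a cylinder of radius $9\kappa$, so the new boundary is an $\ell$-neck. The curvature is bounded by $C\kappa r^{-3}$, so drilling increases $\E$ by at most $CL/\kappa\leq C\ell$. The scalar curvature is $-8v^{-5}(rv)''/r$. Hence
\begin{equation}\label{loss}
s\geq0\ \text{ on }\{r\leq R/4\},\qquad s\geq-C\kappa R^{-3}\ \text{ on }\ \Omega:=\{R/4\leq r\leq R\}.
\end{equation}
The next lemma will absorb the negative part.

\begin{Lemma}\label{shell}
Let $D$ be the unit disc with polar coordinates $(\rho,\vartheta)$. Give $D\times T^2$ the metric $d\rho^2+\rho^2d\vartheta^2+G_\rho$, where the $G_\rho$ are translation-invariant metrics with a common area form. Let $R<\frac12$. Suppose that $G_\rho$ is constant for $\rho\leq R$, and that a closed geodesic in $\{0\}\times T^2$ has an embedded tubular neighborhood $B(R)\times\R/L\Z$. Then every smooth $f$ on $U:=(D\times T^2)\setminus\{r<R/4\}$ satisfies
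$$\int_\Omega f^2\leq CR^2\log\frac1R\ \Big(\int_U|df|^2+\int_{\partial D\times T^2}f^2\Big)$$
with a universal constant $C$.
\end{Lemma}
\begin{proof}
Put $\lambda=\log(1/\rho)$. The region $\{\rho\geq R/2\}$ lies in $U$, and along each radial segment in it
$$f(\lambda)^2\leq2f(0)^2+2\lambda\int_0^\lambda f_\lambda^2\,d\lambda .$$
Since $f_\lambda^2\,|d\lambda|=f_\rho^2\,\rho\,|d\rho|$, integration gives the stated bound with $\Omega$ replaced by $\{R/2\leq\rho\leq R\}$. The Poincar\'e inequality on a spherical shell in $\R^3$, rescaled and integrated over $\R/L\Z$, gives
$$\int_\Omega f^2\leq CR^2\int_\Omega|df|^2+C\int_{\Omega\cap\{\rho\geq R/2\}}f^2,$$
and the lemma follows.
\end{proof}

\subsection{Changing the short circle}

Let $H=S^3\times S^1$, with $S^3\subset\mathbb C^2$. Let $\alpha$ be the circle acting on $S^3$ by $\zeta\cdot(z_1,z_2)=(\zeta z_1,\zeta^2z_2)$, and let $\beta$ be the circle rotating the second factor. They generate an effective action of $T^2$ with finite stabilizers. We identify circle subgroups of $T^2$ with primitive elements of $\Z\alpha\oplus\Z\beta$.

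\begin{Lemma}\label{turn}
Let $c_1,c_2$ be any circle subgroups of $T^2$. There are orbits $\gamma_i$ of $c_i$, lying in distinct principal $T^2$-orbits and framed by the action of $c_i$, such that $(H;\gamma_1,\gamma_2)$ is collapsible.
\end{Lemma}
\begin{proof}
\emph{The base.} The quotient $\Sigma=H/T^2$ is a sphere with one cone point of order 2, so its orbifold Euler characteristic is positive. In a conformal class, any 2-form with the correct integral is the curvature form of a metric, by solving a Poisson equation. Hence, after scaling, $\Sigma$ has an orbifold metric $h$ with Gauss curvature $K\geq0$, $K\not\equiv0$, whose regular part contains disjoint closed flat unit discs $D_1,D_2$.

Choose an $\R^2$-valued connection form $\theta$ on $H$ whose curvature is a constant multiple of $K\,dA$. It trivializes $H$ over $D_i$. Fix a flat metric of area 1 on $T^2$, and let $|c_i|$ be the length of $c_i$. Over $D_i$ we use orthonormal linear coordinates $(x,y)$ on the fiber with $\partial_y$ tangent to $c_i$.

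The trace and Poincar\'e inequalities on the connected orbifold $\Sigma_0=\Sigma\setminus\mathrm{int}(D_1\cup D_2)$ give a constant $C_0$ such that
\begin{equation}\label{trace}
\int_{\partial\Sigma_0}F^2\leq C_0\int_{\Sigma_0}(|dF|^2+KF^2)
\end{equation}
for all Lipschitz functions $F$. Fix $\lambda_0=24C_0+1$.

\emph{The metric.} Given a small $\ell$, put
$$\lambda_1=\ell^{-4},\qquad\epsilon=e^{-2\lambda_1}.$$
Let $0\leq\omega\leq1$ be a smooth function supported in $[\lambda_0,\lambda_1]$, equal to 1 on $[\lambda_0+1,\lambda_1-1]$, with $|\omega'|\leq2$. On each $D_i$ put $\lambda=\log(1/\rho)$ and
$$w=\frac34\int_0^\lambda\frac{\omega(t)}{t}\,dt.$$
Define $g=h+\epsilon^2|\theta|^2$ over $\Sigma_0$, and
$$g=d\rho^2+\rho^2d\vartheta^2+\epsilon^2(e^{2w}dx^2+e^{-2w}dy^2)\quad\text{over }D_i.$$
For small $\ell$ its scalar curvature satisfies
\begin{equation}\label{scal}
s=2K-O(\epsilon^2K^2)\geq K\ \text{ over }\Sigma_0,\qquad s=-2|dw|^2\ \text{ over }D_i.
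\end{equation}
The curvature is bounded over $\Sigma_0$. Over $D_i$ it is $O(\rho^{-2})$, and it vanishes for $\rho\leq e^{-\lambda_1}$. All fibers over regular points have area $\epsilon^2$, so $\E(g)\leq C\epsilon^2e^{2\lambda_1}\to0$.

On $\{\rho\leq e^{-\lambda_1}\}$ the function $e^w$ is a constant $\Lambda\asymp\lambda_1^{3/4}=\ell^{-3}$. There the orbits of $c_i$ have length $L=\epsilon|c_i|/\Lambda$, and the quotient circle $T^2/c_i$ has length $\epsilon\Lambda/|c_i|$. Put $R=\epsilon\Lambda/(4|c_i|)$, which is less than $e^{-\lambda_1}$. An orbit $\gamma_i$ of $c_i$ over the center of $D_i$ then has an embedded flat neighborhood $B(R)\times\R/L\Z$. With $\kappa=L/(9\ell)$ we have
\begin{equation}\label{sizes}
\frac\kappa R\asymp\frac1{\ell\Lambda^2}\asymp\ell^5,\qquad\log\frac1R\leq3\ell^{-4}.
\end{equation}
Drill out $\gamma_1$ and $\gamma_2$, and call the result $(X,g_\ell)$. It has two $\ell$-necks with the required framings, and $\E(g_\ell)\to0$.

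\emph{Positivity.} For $f\in C^\infty(X)$ put $\mathcal N=\int_X(|df|^2+Kf^2)\,d\mu$, which is positive if $f\not\equiv0$. Over the regular points of $\Sigma$ outside the two discs $\{\rho<R/2\}$, let $F$ be the $L^2$ norm of $f$ on the fiber. Horizontal transport preserves the area form of the fibers. So $|dF|^2$ is at most the integral of $|df|^2$ over the fiber, and \eqref{trace} gives
\begin{equation}\label{trace2}
\int_{\partial\Sigma_0}F^2\leq C_0\,\mathcal N .
\end{equation}

Along a radius of $D_i$, parametrized by $\lambda$, Hardy's inequality reads
$$\int_0^{\lambda_1}\frac{(F-F(0))^2}{\lambda^2}\,d\lambda\leq4\int_0^{\lambda_1}F_\lambda^2\,d\lambda.$$
We have $F^2\leq\frac{10}9(F-F(0))^2+10F(0)^2$. Also, the measure $2|dw|^2dA$ is supported in $\{\lambda_0\leq\lambda\leq\lambda_1\}$ and is at most $\frac98\lambda^{-2}d\lambda\,d\vartheta$. Therefore
$$\int_X2|dw|^2f^2\,d\mu\leq5\int_X|df|^2d\mu+\frac{12}{\lambda_0}\int_{\partial\Sigma_0}F^2\leq5\int_X|df|^2d\mu+\frac12\mathcal N.$$

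On the two shells $\Omega$, the metrics before and after drilling are uniformly equivalent. By \eqref{loss}, Lemma \ref{shell}, \eqref{sizes} and \eqref{trace2},
$$\int_\Omega sf^2d\mu\geq-C\,\frac\kappa R\,\log\frac1R\ \mathcal N\geq-C\ell\,\mathcal N.$$
Together with \eqref{scal}, these estimates give $Q_{g_\ell}(f)\geq(\frac12-C\ell)\,\mathcal N$. So $g_\ell$ is positive for small $\ell$.
\end{proof}

\begin{Proposition}\label{closure}
Let $M$ be collapsible.
\begin{description}
\item[(i)] If $B$ is of type (c), then $M\#B$ is collapsible.
\item[(ii)] If $M'$ is collapsible, then so are
$$M\#M'\#(S^2\times S^2)\quad\text{and}\quad M\#M'\#\CP\#\CPb.$$
\end{description}
\end{Proposition}
\begin{proof}
Let $\gamma$ be a circle of a collapsible link. Take $c_1=\beta$ in Lemma \ref{turn} and form the sum along $\gamma$ and $\gamma_1$. The manifold does not change, and $\gamma$ is replaced by the circle $\gamma_2$ inside its tubular neighborhood $D^3\times S^1$. Recall that homotopic embedded circles in a 4-manifold are isotopic.

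If $c_2=\alpha$, then $\gamma_2$ is null-homotopic in $D^3\times S^1$. If $c_2=\alpha+\beta$, then $\gamma_2$ is isotopic to $\gamma$ in $D^3\times S^1$ but carries the other framing. Indeed, framings of these circles are loops in the oriented frame bundle $SO(4)$ of $S^3$. The framing of $\gamma$ is a constant loop, while that of $\gamma_2$ is a translate of $\zeta\mapsto\mathrm{diag}(\zeta,\zeta^2)$, which generates $\pi_1(SO(4))$.

Now replace the circle in $M$ by two parallel copies and apply these operations to one of them. We obtain a collapsible link $(M;\gamma_0,\gamma)$, where $\gamma$ is a standard circle in a ball disjoint from $\gamma_0$ and has whichever framing we wish. The exterior of $\gamma$ is $M\#(S^2\times D^2)$. So if $(M';\gamma')$ is collapsible, the sum along $\gamma$ and $\gamma'$ is $M\#M''$, where $M''$ is the result of surgery on $\gamma'$. The two framings of $\gamma$ give the two possible surgeries. By Lemma \ref{sum}, $(M\#M'';\gamma_0)$ is collapsible.

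Part (i) now follows from Lemma \ref{action}. For (ii) we may take $\gamma'$ null-homotopic, by the first operation. The two surgeries on it yield $M'\#(S^2\times S^2)$ and $M'\#\CP\#\CPb$; see \cite[Section 5.2]{GS}.
\end{proof}

\subsection{Ricci-flat bubbles}

We use three Ricci-flat manifolds which are asymptotically locally Euclidean (ALE) of order 4 \cite{EGH,Suv}. They are the Eguchi--Hanson space $T^*S^2$, with group $\Z_2$ at infinity; its free quotient $T^*\mathbb{RP}^2$, with group $\Z_4$; and the Gibbons--Hawking metric on the minimal resolution of the $A_3$ singularity, again with group $\Z_4$. All free orthogonal actions of $\Z_4$ on $S^3$ are conjugate in $O(4)$.

\begin{Lemma}\label{ALE}
Let $(X,g)$ be a compact 4-orbifold, possibly with boundary, with $s_g>0$ and finitely many singular points, all interior. Let $X'$ be obtained by replacing a neighborhood of each singular point with a truncated Ricci-flat ALE manifold of order 4 with the same group. For every $\delta>0$ there is a positive metric $g'$ on $X'$, equal to $g$ near the boundary, with $\E(g')\leq\E(g)+\delta$.
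\end{Lemma}
\begin{proof}
Use normal coordinates at each singular point, with radius $r$. Scale the ALE metric by $t^2$ and join it to $g$ by a cutoff on the annulus $\{\sqrt t\leq r\leq2\sqrt t\}$. Let $A_t$ be the union of these annuli. There the $j$th derivatives of both metrics differ from those of the Euclidean metric by $O(t^{1-j/2})$, for $j\leq2$. So the glued metric $g_t$ has bounded curvature on $A_t$, and $\E(g_t)\leq\E(g)+Ct^2$.

Let $U$ be the complement of the Ricci-flat parts $\{r<\sqrt t\}$. If $\varphi(r)$ vanishes for large $r$, integration by parts gives
$$\int_{\sqrt t}^\infty\varphi^2r\,dr\leq-\int_{\sqrt t}^\infty\varphi\varphi'r^2dr,\quad\text{hence}\quad\int_{\sqrt t}^\infty\varphi^2r\,dr\leq\int_{\sqrt t}^\infty(\varphi')^2r^3dr.$$
Applying this to the product of $f$ and a fixed cutoff, we get $\int_{A_t}f^2\leq Ct\int_U(|df|^2+f^2)$. Thus, with $c=\min\{6,\min s_g\}$,
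$$Q_{g_t}(f)\geq6\int_{X'\setminus U}|df|^2+(c-Ct)\int_U(|df|^2+f^2).$$
Take $g'=g_t$ with $t$ small.
\end{proof}

\begin{Proposition}\label{blocks}
The manifolds $S^4$ and $j\CPb$, $1\leq j\leq4$, are collapsible.
\end{Proposition}
\begin{proof}
\emph{The cases $S^4$ and $\CPb$.} Let $\sigma$ be the standard connection form of the Hopf bundle $S^3\to S^2$, with period $4\pi$ on the fibers. The metric
$$g_N=\frac{dr^2}{\Phi}+(r^2-1)g_{S^2}+4\Phi\,\sigma^2,\qquad\Phi=\frac{r^2-2mr+1}{r^2-1},$$
is smooth, complete and Ricci-flat in the following two cases \cite{EGH,Page}. For $m=1$ and $r\geq1$ it is the Taub--NUT metric on $\R^4$. For $m=\frac54$ and $r\geq2$ it is the Taub-bolt metric on $\CP$ minus a point. In both cases $r^2$ is smooth. Its Hessian has the bounded eigenvalues $2\Phi+r\Phi'$, $r\Phi'$ and $2r^2\Phi/(r^2-1)$, the last one twice, and
\begin{equation}\label{lap}
\Delta r^2=2+4\Phi\geq2.
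\end{equation}

Let $h=d\rho^2+\phi(\rho)^2g_{S^2}$, $0\leq\rho\leq4$, be a metric on $S^3$ with $\phi(4-\rho)=\phi(\rho)$, $\phi=\rho$ on $[0,1]$, and $\phi''<0$ on $(1,3)$. Then $s_h\geq0$, and $s_h>0$ on $(1,3)$. Let $\xi(\rho)$ be smooth and symmetric about $\rho=2$, equal to $\rho^2$ on $[0,\frac32]$, and constant near $\rho=2$. Since $\Delta_h\xi\geq2$ on $[0,\frac32]$, we can fix a small $\delta>0$ such that $u=1-\delta\xi$ is positive and
\begin{equation}\label{super}
-6\Delta_hu+s_hu>0\quad\text{on }S^3.
\end{equation}

Define $\bar g_\epsilon=h+4\epsilon^2\sigma^2$ for $1\leq\rho\leq3$. For $\rho\leq\frac12$ put $\bar g_\epsilon=\epsilon^2g_N$, where $\rho=\epsilon r$, and interpolate with a fixed cutoff on $[\frac12,1]$. Do the same at the other end. Two Taub--NUT ends give $S^4$. One end of each kind gives $\CP$, which we may orient as we like.

On $[\frac12,\frac72]$ the metric has the form $f_1^2d\rho^2+f_2^2g_{S^2}+4\epsilon^2f_3^2\sigma^2$, where $(f_1,f_2,f_3)\to(1,\phi,1)$ in $C^2$ as $\epsilon\to0$. So there the curvature is bounded, and $-6\Delta u+su$ converges uniformly to the left side of \eqref{super}. On the two ends $\bar g_\epsilon$ is Ricci-flat, $\Delta u<0$ by \eqref{lap}, and $du$ and $\nabla^2u$ are uniformly bounded. Hence for small $\epsilon$ the metric $u^2\bar g_\epsilon$ has positive scalar curvature, uniformly bounded Ricci curvature, and volume $O(\epsilon)$.

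Near $\rho=2$ it is a constant multiple of $h+4\epsilon^2\sigma^2$, and $s_h>0$. We may therefore make a neck around one fiber exactly as in Lemma \ref{action}, with $\ell$ a fixed multiple of $\epsilon$. This proves the first two cases.

\emph{The case $j=2$.} The metrics just constructed on the exterior of a circle in $S^4$ have positive scalar curvature and are invariant under the Hopf action. So they descend to the exterior of a circle in $S^4/\Z_k$, where $\Z_k$ is a subgroup of the Hopf circle. By Lemma \ref{ALE}, applied for each $\ell$ with $\delta=\ell$, inserting Ricci-flat ALE manifolds at the two poles gives a collapsible manifold.

With compatible complex orientations, the two poles are the singularities $\frac1k(1,1)$ and $\frac1k(1,-1)$. As in \cite{LM}, let $R_k$ be obtained by taking the minimal resolution of both. It is simply connected and negative definite with $b_2=k$, and it carries an effective $T^2$-action. By Orlik and Raymond \cite{OR}, a closed simply connected 4-manifold with such an action is a connected sum of copies of $S^4$, $\CP$, $\CPb$ and $S^2\times S^2$. Hence $R_k\cong k\CPb$. For $k=2$ both resolutions are Eguchi--Hanson spaces, so $2\CPb$ is collapsible.

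\emph{The case $j=3$.} Take $k=4$. Insert the $A_3$ space at the point $\frac14(1,-1)$ and $T^*\mathbb{RP}^2$ at the point $\frac14(1,1)$. The resulting collapsible manifold is the rational blow-down of the exceptional $(-4)$-sphere in $R_4$; see \cite[Section 8.5]{GS}.

Let $E\subset R_4$ be the proper transform of the image of the sphere $\{z_2=0\}\subset S^4\subset\mathbb C^2\times\R$. It is $T^2$-invariant and meets the $(-4)$-sphere transversally once. It also meets an end sphere of the $A_3$ chain once. Since $H_2(S^4/\Z_4;\mathbb Q)=0$, its self-intersection is $0-\frac14-\frac34=-1$. By \cite[Lemma 5.1]{Gom}, when a $(-4)$-sphere meets a $(-1)$-sphere transversally in one point, the rational blow-down of the former is diffeomorphic to the ordinary blow-down of the latter. Blowing down $E$ preserves the torus action, so by \cite{OR} the result is $3\CPb$.

\emph{The case $j=4$.} Following \cite{LeB}, consider the involution
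\begin{equation}\label{iota}
\iota(z_1,z_2,\zeta)=(-z_1,\bar z_2,\bar\zeta)
\end{equation}
of $S^3\times S^1$. It has four isolated fixed points. Cutting along $\zeta=\pm i$ shows that
\begin{equation}\label{two}
(S^3\times S^1)/\iota\ \cong\ S^4/\Z_2\ \#\ S^4/\Z_2 .
\end{equation}
Carry out the construction of Lemma \ref{action} on $S^3\times S^1$, with the round metric on $S^3$ and the product connection, making two necks which are exchanged by $\iota$. Pass to the quotient and insert four Eguchi--Hanson spaces by Lemma \ref{ALE}. This shows that $R_2\#R_2\cong4\CPb$ is collapsible.
\end{proof}

\subsection{Main proof}

By \eqref{GB}, every metric on $M$ satisfies
\begin{equation}\label{energy}
\E(g)=2\big(\W(M,[g])-8\pi^2\chi(M)\big)+\frac13\int_Ms_g^2\,d\mu_g.
\end{equation}
Since $\W\geq12\pi^2|\tau|$, the condition $2\chi\geq3|\tau|$ is necessary.

For the converse it is enough to show that $M$ is collapsible. Indeed, $M$ then has metrics with $Y>0$ and $\E$ arbitrarily small. A Yamabe metric in such a class has positive scalar curvature and minimizes $\int s^2d\mu$ in the class, so by \eqref{energy} it does not have larger $\E$.

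Reversing the orientation if necessary, assume that $\tau(M)\leq0$. Write
$$M=S\#A_1\#\cdots\#A_m\#B_1\#\cdots\#B_k,$$
where $S$ is $S^4$ or a connected sum of manifolds of type (a), the $A_i$ are of type (b), and the $B_i$ are of type (c). By Lemma \ref{action}, $\chi(A_i)=\tau(A_i)=0$, and hence $\chi(B_i)=2$ and $\tau(B_i)=0$. Thus
$$\chi(M)=\chi(S)-2m,\qquad\tau(M)=\tau(S).$$
By Proposition \ref{closure} (i) we may assume that $k=0$.

We claim that there is a list $S_1,\dots,S_n$, $n\geq0$, of manifolds from Proposition \ref{blocks} such that
$$\sum_i\chi(S_i)=\chi(M),\qquad\sum_i\tau(S_i)=\tau(M).$$
Write $|\tau(M)|=4p+j$ with $0\leq j\leq3$. By hypothesis $\chi(M)\geq6p+\frac32j$. Take $p$ copies of $4\CPb$, and one copy of $j\CPb$ if $j>0$. This accounts for the signature. The Euler characteristic still to be accounted for is even and greater than $-2$, so it is supplied by copies of $S^4$. This proves the claim. Note that $n+m\geq1$, since $m=0$ implies $\chi(M)\geq2$.

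Let $V=S^2\times S^2$ if $S$ is spin, and $V=\CP\#\CPb$ otherwise. All the $S_i$ and $A_i$ are collapsible. Applying Proposition \ref{closure} (ii) $n+m-1$ times, we find that $S'\#A_1\#\cdots\#A_m$ is collapsible, where
$$S'=S_1\#\cdots\#S_n\#(n+m-1)V$$
and an empty sum means $S^4$. Here $\chi(S')=\chi(M)+2m=\chi(S)$ and $\tau(S')=\tau(S)$.

If $S$ is spin, then $\tau(M)=0$, every $S_i$ is $S^4$, and both $S$ and $S'$ are connected sums of copies of $S^2\times S^2$. Otherwise both are connected sums of copies of $\CP$ and $\CPb$, because $(S^2\times S^2)\#\CPb\cong\CP\#2\CPb$. In either case $S'\cong S$. So $M$ is collapsible, and Theorem \ref{ricci} is proved. \qed

\section{Proof of Theorem \ref{main}}

All the lower bounds follow from Theorem \ref{known} and the signature formula. It remains to show that
\begin{equation}\label{upper}
\nu_+(M)\leq\max\{8\pi^2\chi(M),\ 12\pi^2|\tau(M)|\}.
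\end{equation}
If $2\chi\geq3|\tau|$, this follows from Theorem \ref{ricci} and \eqref{energy}.

In general, orient $M$ so that $\tau(M)\leq0$, and argue by induction on $d(M):=-2\chi(M)-3\tau(M)$. The case $d\leq0$ has just been proved. We use the inequality
$$\nu_+(M_1\#M_2)\leq\nu_+(M_1)+\nu_+(M_2),$$
which comes from Kobayashi's gluing \cite{Ko1,Ko2}; see \cite[Subsection 4.2]{Sung}.

Suppose that $d(M)>0$ and $\tau(M)<0$. Then $M=M'\#\CPb$, where $M'$ is a connected sum of elementary manifolds with $\tau(M')\leq0$ and $d(M')=d(M)-1\geq0$. The Fubini--Study metric has $\W=12\pi^2$, so
$$\nu_+(M)\leq12\pi^2|\tau(M')|+12\pi^2=12\pi^2|\tau(M)|.$$

Suppose that $d(M)>0$ and $\tau(M)=0$. Then $\chi(M)$ is even and negative. Hence $M=M'\#A$ with $A$ of type (b), and $d(M')=d(M)-4\geq0$. By induction and Lemma \ref{action}, $\nu_+(M)\leq\nu_+(M')+\nu_+(A)=0$. This proves \eqref{upper}. \qed

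\section{Application and examples}

\subsection{Some manifolds covered by Theorem \ref{main}}\label{examples}

\begin{Example}
For all $a,b,c\geq0$ and $m\geq1$,
\begin{multline*}
\nu_+\big(a\CP\#b\CPb\#c(S^2\times S^2)\#m(S^1\times S^3)\big)\\
=4\pi^2\max\{4+2a+2b+4c-4m,\ 3|a-b|\}.
\end{multline*}
\end{Example}

\begin{Example}
By Chen, Tang and Zhu \cite{CTZ}, a closed oriented conformally flat 4-manifold of positive scalar curvature is $S^4$ or a connected sum of isometric quotients $(S^3\times\R)/G$. No element of $G$ reverses $\R$, since it would also reverse $S^3$ and have a fixed point. So each summand is the mapping torus of an isometry of a spherical space form. This isometry is isotopic to one of finite order, whose mapping torus is of type (b). Hence the formula of the previous example remains valid when each $S^1\times S^3$ is replaced by any such quotient.
\end{Example}

\begin{Example}
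Let $B$ be the quotient of $S^2\times S^2$ by the product of the antipodal maps. It is an $S^2$-bundle over $\mathbb{RP}^2$. The exterior of a fiber is the mapping torus of $(x,t)\mapsto(-x,-t)$ on $S^2\times[-1,1]$. This is also the exterior of the orbit through the poles in the mapping torus of the antipodal map of $S^3$. So $B$ is of type (c).

Let $N$ be a connected sum of manifolds of type (a). The manifolds $M=k(B\#N)$ with $k\geq2$ and $2\chi(M)>3|\tau(M)|$ were used in \cite[Subsection 4.3]{Sung} to compare the bound $\W\geq8\pi^2\chi$ with other bounds. By Theorem \ref{main}, $\nu_+(M)=8\pi^2\chi(M)$ for all of them.
\end{Example}

\begin{Corollary}
Let $M$ be any closed oriented 4-manifold of positive scalar curvature whose fundamental group is free and nontrivial. Then for all large $n$,
$$\nu_+(M\#n(S^2\times S^2))=8\pi^2(\chi(M)+2n).$$
\end{Corollary}
\begin{proof}
For a given free fundamental group, the stable diffeomorphism class of $M$ is determined by its signature and by whether it is spin \cite{Kr}. In the spin case $\tau(M)=0$ by Lichnerowicz's theorem. So for large $n$, $M\#n(S^2\times S^2)$ is a connected sum of elementary manifolds with $2\chi\geq3|\tau|$.
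\end{proof}

\subsection{Almost anti-self-dual metrics}

By the Weitzenb\"ock formula, a manifold with $s>0$ and $W^+=0$ has $b_2^+=0$. The next statement shows exactly when this obstruction survives an arbitrarily small error in $L^2$.

\begin{Corollary}
Let $a\geq1$. The manifold $a\CP\#b\CPb$ has metrics of positive scalar curvature with $\W_+$ arbitrarily small if and only if $b\geq5a+4$.
\end{Corollary}
\begin{proof}
Here $2\chi+3\tau=5a+4-b$. Necessity is Theorem \ref{known} (i). Sufficiency follows from Theorem \ref{main} (i), since $2\W_+=\W+12\pi^2\tau$.
\end{proof}

\begin{Corollary}
Let $M$ be a connected sum of elementary manifolds with indefinite intersection form. If $b_1(M)>0$ or $2\chi(M)\leq3|\tau(M)|$, then $\nu_+(M)$ is not attained by any conformal class of positive Yamabe constant.
\end{Corollary}
\begin{proof}
By Theorem \ref{main}, such a class would either be half conformally flat, or give equality in Theorem \ref{known} (ii) with $b_1>0$. In both cases $b_2^+b_2^-=0$.
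\end{proof}

\subsection{Proof of Theorem \ref{orb}}

We construct two collapsible pairs with involutions and take their equivariant sum.

\emph{The first pair.} Repeat the first construction in Proposition \ref{blocks} on the trivial circle bundle, replacing $\sigma$ by $d\varphi$, $\varphi\in\R/2\pi\Z$. For the two ends use
$$\Phi^{-1}dr^2+r^2g_{S^2}+4\Phi\,d\varphi^2$$
with $\Phi=1-1/r$ and $\Phi=1$ respectively. These are the Schwarzschild metric on $S^2\times\R^2$ and the flat metric on $\R^3\times S^1$. In both cases $r^2$ has bounded Hessian and \eqref{lap} holds, so the argument is unchanged.

The metrics are invariant under the involution which rotates both $S^2$ and the circle through $\pi$. Make the neck equivariantly, over a point of the equator of $S^3$ which is fixed by this rotation. We obtain invariant positive metrics with $\E\to0$ and an $\ell$-neck on $S^2\times D^2$, where the involution rotates each factor through $\pi$.

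\emph{The second pair.} Let $P=\ell^{-4}$. For $1\leq\rho\leq P$ put $\Phi=(\rho-1)/\rho^2$ and $\Theta=1-\rho/P$, and consider
$$g_P=\frac{d\rho^2}{\Phi\Theta}+\Phi\,dx_1^2+\rho^2\Theta\,dx_2^2+\rho^2dx_3^2.$$
Give $x_1,x_2,x_3$ the periods $4\pi\Theta(1)^{-1/2}$, $4\pi\Phi(P)^{-1/2}$ and $P^{-1}$. The $x_1$-circle closes smoothly at $\rho=1$ and the $x_2$-circle at $\rho=P$. So $g_P$ is a smooth metric on $S^3\times S^1$. It is invariant under the involution $\iota$ of \eqref{iota}, which shifts $x_1$ by half a period and changes the signs of $x_2$ and $x_3$.

The curvature formulas for a multiply warped product give $|\mathrm{Rm}|\leq C\rho^{-3}$ and
$$s=-\Theta\,\frac{(\rho^2\Phi)''}{\rho^2}-\Phi\Theta''-\Theta'\Big(\frac32\Phi'+\frac{5\Phi}\rho\Big)=\frac{7\rho-4}{2P\rho^3}.$$
The volume form is $\rho^2d\rho\,dx_1dx_2dx_3$, so $\E(g_P)\leq CP^{-1/2}$.

The rescaled metric $g=P^{-3}g_P$ has $s\geq1$. Put $t=\rho/P$, $y_1=P^{-2}x_1$, $y_2=P^{-1/2}x_2$ and $y_3=P^{-1/2}x_3$. Then
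$$g=\frac{dt^2}{\Psi(1-t)}+\Psi\,dy_1^2+t^2(1-t)\,dy_2^2+t^2dy_3^2,\qquad\Psi=\frac1t-\frac1{Pt^2}.$$
Near $t=\frac12$ these coefficients converge smoothly to positive functions as $P\to\infty$. The periods of $y_1,y_2,y_3$ are comparable to $P^{-2}$, $1$ and $P^{-3/2}$.

Let $\gamma$ be the invariant circle $\{t=\frac12,\ y_2=y_3=0\}$. Let $g_0$ be the flat metric obtained by freezing the coefficients at $t=\frac12$. For $g_0$, the circle $\gamma$ has a neighborhood $B(R)\times\R/L\Z$ with $R=P^{-3/2}/10$ and $L\asymp P^{-2}$. Replace $g$ by $g_0$ on $\{r\leq R/2\}$, with a cutoff on $\{R/2\leq r\leq R\}$. This creates curvature $O(R^{-1})$ and changes $\E$ by $O(RL)$. Now drill out $\gamma$ as in Subsection \ref{drill}, where $\kappa/R\asymp P^{-1/4}$.

The resulting metrics are $\iota$-invariant, have an $\ell$-neck, and satisfy $\E\to0$. They have $s\geq0$ on $\{r\leq R/4\}$, $s\geq-CP^{-1/4}R^{-2}$ on $\Omega$, and $s\geq1$ on the complement $U'$ of $\{r\leq R\}$. Apply Lemma \ref{shell} to $g_0$ over a disc of fixed small radius in the $(t,y_2)$-plane, where all these metrics are uniformly equivalent outside $\{r<R/4\}$. The boundary term is controlled by the trace inequality on a fixed annulus, and we get
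$$Q(f)\geq(1-CP^{-1/4}\log P)\Big(\int|df|^2+\int_{U'}f^2\Big).$$
So the metrics are positive for small $\ell$.

\emph{The sum.} On both necks the involution rotates each factor of $S^2\times S^1$ through $\pi$. Gluing as in Lemma \ref{sum}, we obtain invariant metrics with $Y>0$ and $\E\to0$ on the equivariant surgery $\widetilde X$ of $S^3\times S^1$ along $\gamma$.

The circle $\gamma$ bounds the invariant disc $\{t\leq\frac12,\ y_2=y_3=0\}$. A neighborhood of this disc is a ball in $\R^2\times\R^2$ on which $\iota=-1$, and there $\gamma$ is the standard circle with its rotation-invariant framing. Hence $\widetilde X$ is the equivariant connected sum, at a fixed point, of $S^3\times S^1$ and the double $S^2\times S^2$ of $S^2\times D^2$. A connected sum with $S^4/\Z_2$ at an orbifold point changes nothing. So \eqref{two} gives $\widetilde X/\Z_2\cong X_0$.

Since $\chi(\widetilde X)=2$, formula \eqref{energy} shows that $\nu_+(X_0)\leq\frac12\cdot16\pi^2$. The reverse inequality is Sung's. \qed

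\section{Final remarks}

In case (ii) of Theorem \ref{main} we have not determined $\nu_+$ exactly, and the upper bound need not be the true value, as $S^4$ and $S^2\times S^2$ show. The value is open already for $\CP\#\CPb$; see \cite{Lai}.

We also do not know whether Theorem \ref{main} (i) holds for every 4-manifold of positive scalar curvature. Our construction can only kill loops which appear as short circles, and this restricts the fundamental group. A test case is $(S^2\times\Sigma)\#(S^2\times S^2)$, where $\Sigma$ is a surface of genus at least 2. Here $\chi<0$ and $\tau=0$, so the formula would give $\nu_+=0$. If instead $\nu_+>0$, there must be a lower bound for the Weyl functional which depends on more of the fundamental group than its order.

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem}, Duke Math. J. 68 (1992), 67--82.

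\bibitem{BB} L. B\'erard-Bergery, \emph{Scalar curvature and isometry group}, in Spectra of Riemannian Manifolds, Kaigai Publications, Tokyo, 1983, 9--28.

\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.

\bibitem{CTZ} B.-L. Chen, S.-H. Tang and X.-P. Zhu, \emph{Complete classification of compact four-manifolds with positive isotropic curvature}, J. Differential Geom. 91 (2012), 41--80.

\bibitem{EGH} T. Eguchi, P. B. Gilkey and A. J. Hanson, \emph{Gravitation, gauge theories and differential geometry}, Phys. Rep. 66 (1980), 213--393.

\bibitem{Fos} L. Foscolo, \emph{ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom. 112 (2019), 79--120.

\bibitem{Gom} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

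\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{Gur} M. J. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler--Einstein metrics}, Ann. of Math. 148 (1998), 315--337.

\bibitem{KX} D. Kazaras and K. Xu, \emph{Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.

\bibitem{Ko1} O. Kobayashi, \emph{On a conformally invariant functional of the space of Riemannian metrics}, J. Math. Soc. Japan 37 (1985), 373--389.

\bibitem{Ko2} O. Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. 279 (1987), 253--265.

\bibitem{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

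\bibitem{Lai} M. Lai, \emph{Normalized Weyl energy and the differential topology of four-manifolds}, arXiv:2611.30761.

\bibitem{LeB} C. LeBrun, \emph{Curvature functionals, optimal metrics, and the differential topology of 4-manifolds}, arXiv:math/0404251.

\bibitem{LM} C. LeBrun and B. Maskit, \emph{On optimal 4-dimensional metrics}, arXiv:0711.1668.

\bibitem{LNN} M.-C. Lee, A. Naber and R. Neumayer, \emph{$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, Geom. Topol. 27 (2023), 227--350.

\bibitem{MM} A. Malchiodi and F. Malizia, \emph{Decreasing Weyl's energy by connected sums with locally conformally flat manifolds}, arXiv:2604.17547.

\bibitem{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on 4-manifolds. I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{Page} D. N. Page, \emph{Taub--NUT instanton with an horizon}, Phys. Lett. B 78 (1978), 249--251.

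\bibitem{PP} G. P. Paternain and J. Petean, \emph{Minimal entropy and collapsing with curvature bounded from below}, Invent. Math. 151 (2003), 415--450.

\bibitem{Sung} C. Sung, \emph{The Weyl functional on 4-manifolds of positive Yamabe invariant}, arXiv:2108.03808.

\bibitem{Suv} I. \c{S}uvaina, \emph{ALE Ricci-flat K\"ahler metrics and deformations of quotient surface singularities}, Ann. Global Anal. Geom. 41 (2012), 109--123.

\end{thebibliography}

\end{document}
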